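# A non-commutative Prodanov–Stoyanov theorem for subgroups of Banach–Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the theorem of Prodanov and Stoyanov, minimal abelian groups are precompact. We obtain a precompactness theorem with no algebraic hypothesis for one of the basic classes of locally minimal groups, the subgroups of Banach–Lie groups. If such a group is separable and minimal and has small invariant neighborhoods, then its completion is a finite-dimensional Lie group with compact identity component. In particular, a connected separable Banach–Lie group with a compatible bi-invariant metric is minimal if and only if it is compact.

More generally, in an arbitrary separable minimal subgroup of a Banach–Lie group, the same conclusion holds for every normal subgroup that acts equicontinuously by conjugation. The proof attaches a Banach–Lie algebra to the subgroup and distinguishes two cases according to its Rademacher type. The ambient Lie group cannot be dispensed with: we exhibit a connected Polish metabelian group with a bi-invariant metric that is minimal and not locally compact.

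MSC 22A05, 22E65, 46B07, 54H11

## 1. Introduction

A Hausdorff topological group is *minimal* when it has no strictly coarser Hausdorff group topology. Compact groups are minimal, and much of the theory concerns the extent to which the converse holds (see [DPS, DM]). Stephenson [St] showed that minimal locally compact abelian groups are compact. Prodanov and Stoyanov [PS] then proved the central result of the subject: every minimal abelian group is precompact.

Outside the abelian case, precompactness is known for nilpotent groups all of whose Hausdorff quotients are minimal [DU]. It fails for the affine group of the line [DS], for non-compact semisimple Lie groups with finite center [RS], and for Megrelishvili's infinite-dimensional Banach–Lie groups built from generalized Heisenberg groups [Me]. These examples lack a property that abelian groups and compact groups share. They are not *balanced* (or SIN), that is, they have no base of conjugation-invariant neighborhoods of the identity. So one may ask whether balancedness can take the place of commutativity.

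For connected locally compact groups the answer is positive, because the balanced ones have the form $\mathbb R^n\times K$ with $K$ compact. We answer the question for separable subgroups of Banach–Lie groups, where no such structure theorem is available. These groups are always locally minimal, by a result of Morris and Pestov [MP]. They are among the motivating examples of Außenhofer, Chasco, Dikranjan and Domínguez, who note in [ACDD, §3.1] that a minimal abelian group without small subgroups embeds in a finite-dimensional torus.

Call a normal subgroup $N$ of $G$ *balanced in $G$* if $G$ has a base of neighborhoods of $1$ that are invariant under conjugation by $N$.

**Main Theorem.** *Let $G$ be a separable minimal subgroup of a Banach–Lie group, and let $N$ be a normal subgroup that is balanced in $G$. Then the closure of $N$ is a finite-dimensional Lie group with compact identity component.*

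Taking $N=G$, we see that *a separable, balanced, minimal subgroup of a Banach–Lie group is locally precompact, and is precompact if it is connected.* The group need not be closed or contain any one-parameter subgroup. The examples above show that balancedness is needed. Countably infinite discrete minimal groups [Ol] show that precompactness can fail for disconnected groups. We do not know whether separability can be dropped for connected groups (Question 6.1).

Section 2 contains a sufficient condition for the existence of a strictly coarser Hausdorff group topology. It is a metric variant of Markov's method of topologizing countable groups [Ma] and of the $T$-sequences of [PZ].

In Section 3 we attach to $N$ a Banach–Lie algebra $\mathfrak l$, which is infinite-dimensional unless $N$ is locally precompact. The construction applies the argument of Cartan's closed subgroup theorem inside an ultrapower. Ultrapowers of Banach–Lie groups were studied by Pestov [Pe].

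Section 4 deals with Lie algebras of type 2. There we find unit vectors that are asymptotically invisible to the coadjoint action.

The Main Theorem is proved in §5.1. If $\mathfrak l$ has type 2 we use the vectors of Section 4. Otherwise we use a random walk that travels a fixed distance with arbitrarily small quadratic variation. This step is inspired by the known connection between smooth bump functions and type 2 (see [FPWZ]). In §5.2 we show that the Banach–Lie hypothesis is essential even for connected metabelian groups.

**Notation and terminology.** Groups are written multiplicatively, and subgroups carry the induced topology. A *word over $G$* is an element $w$ of the free product $G*\langle t\rangle$, and $w(x)$ is its value at $t=x$. We fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and denote by $V^{\mathcal U}$ the ultrapower of a Banach space $V$. Banach spaces and Lie algebras are real unless complexified explicitly. For Banach–Lie groups we refer to [Bo].

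Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform random signs. A Banach space has *type 2* if $\mathbb E\|\sum\varepsilon_jv_j\|^2\le K\sum\|v_j\|^2$ for some $K$ and all finite families $(v_j)$. It has *cotype $q$* if $(\sum\|v_j\|^q)^{2/q}\le K\,\mathbb E\|\sum\varepsilon_jv_j\|^2$ for some $K$ and all finite families. We use the following standard facts [DJT, Chapters 11–14].

* **(B1)** (Kahane) $\mathbb E\|\sum\varepsilon_jv_j\|^4\le K_0\,(\mathbb E\|\sum\varepsilon_jv_j\|^2)^2$ for an absolute constant $K_0$.
* **(B2)** A space of type 2 has cotype $q$ for some $q<\infty$, and its dual has cotype 2.
* **(B3)** (Kwapień) A space of type 2 and cotype 2 is isomorphic to a Hilbert space.

## 2. Coarser group topologies

Let $G$ be metrizable and let $N$ be balanced in $G$. Then the topology of $G$ is given by a group norm $|\cdot|$ (symmetric and subadditive) such that
$$|ygy^{-1}|=|g|\qquad (g\in G,\ y\in N).$$
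To obtain it, start with any bounded compatible norm and take the supremum of its $N$-conjugates.

**Proposition 2.1.** *Let $G$ be separable and metrizable, let $N$ be balanced in $G$, and let $\nu:G\to[0,\infty)$ be a continuous function that vanishes exactly at $1$. Suppose there is $c>0$ such that, for every finite set $W$ of words over $G$ and every $\eta>0$, some $x\in N$ satisfies*
$$\nu(x)\ge c\qquad\text{and}\qquad \nu(w(x))\ge\nu(w(1))-\eta\quad\text{for all } w\in W. \tag{1}$$
*Then $G$ is not minimal.*

*Proof.* Let $(d_k)$ be a dense sequence in $G$. We choose $x_1,x_2,\ldots\in N$ inductively. The expressions $d_kx_n^{\pm1}d_k^{-1}$ with $k\le n$ are called *letters of rank $n$* and are given weight $2^{-n}$. The weight $\operatorname{wt}(u)$ of a formal product $u$ of letters is the sum of their weights.

Suppose $x_1,\dots,x_{n-1}$ have been chosen. Let $W_n$ consist of the words $d_kl_1\cdots l_j$, where $k\le n$, $0\le j\le 2^n$, and the $l_i$ are letters of rank at most $n$, with $t$ written in place of $x_n$. This set is finite. Choose $x_n$ satisfying (1) for $W_n$ and $\eta=2^{-n}$.

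We claim that
$$\nu(d_ku)\ge \nu(d_k)-2^{1-m}\qquad\text{if } k\le m \text{ and } \operatorname{wt}(u)\le 2^{-m}. \tag{2}$$
Let $u_n$ be obtained from $u$ by deleting the letters of rank greater than $n$. Then $u_{m-1}$ is empty, $u_n$ has at most $2^n$ letters, and $u_n=u$ for large $n$. For $n\ge m$ there is $w\in W_n$ with $w(x_n)=d_ku_n$ and $w(1)=d_ku_{n-1}$. Hence $\nu(d_ku_n)\ge\nu(d_ku_{n-1})-2^{-n}$, and summation gives (2).

Put
$$p(g)=\inf_u\big(|gu|+\operatorname{wt}(u)\big),$$
where $u$ runs over all products of letters, including the empty one. Then $p\le|\cdot|$. Since letters lie in $N$, we have $|g^{-1}u^{-1}|=|gu|$ and
$$|gg'u'u|=|gu\cdot u^{-1}(g'u')u|\le |gu|+|g'u'|.$$
So $p$ is symmetric and subadditive. The sets $\{g:p(aga^{-1})<s\}$, for $a\in G$ and $s>0$, therefore form a subbase at $1$ of a group topology $\sigma$ that is coarser than the given one.

Suppose $p(g)=0$. Then there are products $u^{(m)}$ of weight at most $2^{-m}$ converging to $g^{-1}$. By (2), $\nu(d_kg^{-1})\ge\nu(d_k)$ for all $k$. Letting $d_k$ approach $g$ we get $\nu(g)=0$, so $g=1$. Thus $\sigma$ is Hausdorff.

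Finally, let $a\in G$ and write $a=zd_k$ with $|z|$ as small as we wish. For $n\ge k$ the element $y=d_kx_nd_k^{-1}$ is a letter, so
$$p(ax_na^{-1})\le|zyz^{-1}y^{-1}|+2^{-n}\le 2|z|+2^{-n}.$$
Hence $x_n\to1$ in $\sigma$. Since $\nu(x_n)\ge c$, the topology $\sigma$ is strictly coarser than the given one. ∎

## 3. Subgroups of Banach–Lie groups

In this section $B$ is a Banach–Lie group with Lie algebra $\mathfrak b$, $G$ is a subgroup of $B$, and $N$ is balanced in $G$.

### 3.1. Local coordinates in the ultrapower

Norm $\mathfrak b$ so that $\|[a,b]\|\le\|a\|\|b\|$, and let $a*b=a+b+\frac12[a,b]+\cdots$ be the Baker–Campbell–Hausdorff series. Fix $r>0$ with $8r<\log 2$, so small that the following hold.

* The exponential maps the ball $\|a\|<20r$ homeomorphically onto an open neighborhood $\Omega$ of $1$, and $\exp a\exp b=\exp(a*b)$ for $\|a\|,\|b\|\le4r$.
* On the set $\|a\|,\|b\|\le 4r$, both in $\mathfrak b$ and in $\mathfrak b^{\mathcal U}$, the map $*$ has bounded first and second derivatives, and its derivative in the second variable has norm at most $2$.

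On this set we then have
$$\|a*b-a\|\le2\|b\|,\qquad \|(-a)*b\|\le 2\|b-a\|. \tag{3}$$
Put $\ell(g)=\min\{\|\log g\|,4r\}$ for $g\in\Omega$, and $\ell(g)=4r$ otherwise. By (3),
$$|\ell(gz)-\ell(g)|\le2\ell(z)\qquad(g,z\in B). \tag{4}$$
We shall apply Proposition 2.1 to the function
$$\nu=\min\{\ell,r\}.$$

The sequences $(gy_n)_n$ with $g\in G$ and $y_n\in N$ form a subgroup of $G^{\mathbb N}$. Because $N$ is balanced in $G$, those that converge to $1$ along $\mathcal U$ form a normal subgroup of it. Let $\widehat G$ be the quotient, and let $\widehat N$ be the image of $N^{\mathbb N}$. Then $\widehat N$ is normal and $\widehat G=G\widehat N$.

By (4), the functions $\ell$ and $\nu$ extend to $\widehat G$ by taking limits along $\mathcal U$, and (4) remains valid. The sets $\{\ell<s\}$ define a group topology on $\widehat N$. The conjugations by the elements of any fixed coset $g\widehat N$ are equicontinuous on $\widehat N$.

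For $\gamma=(\gamma_n)$ with $\ell(\gamma)<4r$, put $\log\gamma=(\log\gamma_n)\in\mathfrak b^{\mathcal U}$. By (3), this map is well defined and injective, and its restriction to $\widehat N\cap\{\ell<4r\}$ is a homeomorphism onto its image. We have $\|\log\gamma\|=\ell(\gamma)$, and
$$\log(\gamma\gamma')=\log\gamma*\log\gamma',\qquad \log\gamma^k=k\log\gamma$$
whenever the right-hand sides are defined and have norm less than $4r$.

### 3.2. The Lie algebra attached to $N$

Let $\Lambda=\{\log\gamma:\gamma\in\widehat N,\ \ell(\gamma)\le3r\}$. This set is closed in $\mathfrak b^{\mathcal U}$, being the intersection of a closed ball with the ultrapower of a bounded subset of $\mathfrak b$.

**Definition 3.1.** Let $\mathfrak l$ be the set of all $a\in\mathfrak b^{\mathcal U}$ such that $ta\in\Lambda$ whenever $t\in\mathbb R$ and $\|ta\|\le r$. For $a\in\mathfrak l$ put $E(a)=(\log^{-1}(a/k))^k\in\widehat N$, where $k$ is any sufficiently large integer.

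Thus $t\mapsto E(ta)$ is a continuous one-parameter subgroup of $\widehat N$, and $\log E(a)=a$ for $\|a\|<4r$.

**Lemma 3.2.**

(a) *$\mathfrak l$ is a closed Lie subalgebra of $\mathfrak b^{\mathcal U}$.*

(b) *For $\gamma\in\widehat G$ there is an automorphism $\operatorname{Ad}\gamma$ of $\mathfrak l$ with $\gamma E(a)\gamma^{-1}=E((\operatorname{Ad}\gamma)a)$. The norms $\|\operatorname{Ad}\gamma\|$ are bounded on each coset of $\widehat N$.*

(c) *If $\gamma\in\widehat G$ and $h=\log\gamma$ is defined, then $[h,\mathfrak l]\subseteq\mathfrak l$.*

(d) *The operators $e^{\operatorname{ad}a}$, $a\in\mathfrak l$, are uniformly bounded on $\mathfrak l$.*

*Proof.* (a) Suppose $\lambda_k\in\Lambda$, $0<s_k\to0$ and $\lambda_k/s_k\to a$. If $\|ta\|\le r$, then $\lfloor t/s_k\rfloor\lambda_k$ belongs to $\Lambda$ for large $k$ and converges to $ta$. Hence $a\in\mathfrak l$.

This observation shows that $\mathfrak l$ is closed. Clearly $\mathfrak l$ is stable under scalars. It is stable under sums and brackets by the same observation and the formulas
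$$a+b=\lim_k k\Big(\frac ak*\frac bk\Big),\qquad [a,b]=\lim_k k^2\Big(\frac ak*\frac bk*\frac{-a}k*\frac{-b}k\Big). \tag{5}$$

(b) The map $t\mapsto\gamma E(ta)\gamma^{-1}$ is a continuous one-parameter subgroup of $\widehat N$. Since $\log y^k=k\log y$, its logarithm has the form $ta'$ near $t=0$. The observation in (a) gives $a'\in\mathfrak l$, and we put $(\operatorname{Ad}\gamma)a=a'$. This map is homogeneous, with inverse $\operatorname{Ad}\gamma^{-1}$.

Given $g\in G$, choose $\rho>0$ such that $\ell(\gamma E(a)\gamma^{-1})\le r$ for all $\gamma\in g\widehat N$ and $\|a\|\le\rho$. For such $a$ we have $\ell(E(ta'))\le r$ for all $t\in[0,1]$, which forces $\|a'\|\le r$. This is the required bound.

For small $a,b$, (5) expresses $E(a+b)$ and $E([a,b])$ as limits of products of the elements $E(\pm a/k)$ and $E(\pm b/k)$. Conjugation is continuous, so $\operatorname{Ad}\gamma$ preserves sums and brackets.

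(c) The identity $\exp h\exp a\exp(-h)=\exp(e^{\operatorname{ad}h}a)$ in $B$ shows that $\operatorname{Ad}\gamma$ is the restriction of $e^{\operatorname{ad}h}$ to $\mathfrak l$. As $\|\operatorname{ad}h\|<\log2$, the operator $\operatorname{ad}h$ is a convergent power series in $e^{\operatorname{ad}h}-1$. So it preserves $\mathfrak l$.

(d) We have just seen that $e^{\operatorname{ad}a}=\operatorname{Ad}E(a)$ on $\mathfrak l$ for small $a\in\mathfrak l$. By taking powers, this holds for all $a\in\mathfrak l$. Now apply (b) to the coset $\widehat N$. ∎

**Lemma 3.3.** *If $\mathfrak l$ is finite-dimensional, then $N$ is locally precompact.*

*Proof.* Choose $k$ such that the unit ball of $\mathfrak l$ does not contain $k$ points at mutual distances at least $1/4$. Put $N_s=\{y\in N:\ell(y)\le s\}$.

Suppose that for a sequence $s_n\to0$ there are $y_{n,1},\dots,y_{n,k}\in N_{s_n}$ whose logarithms are at mutual distances at least $s_n/4$. Let $a_j=(s_n^{-1}\log y_{n,j})_n$. For $\|ta_j\|\le r$ we have
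$$ta_j=\big(\log y_{n,j}^{\lfloor t/s_n\rfloor}\big)_n\in\Lambda .$$
So the $a_j$ lie in the unit ball of $\mathfrak l$, contrary to the choice of $k$.

Thus there is $s_0>0$ such that $\log N_s$ has a finite $s/4$-net for all $s\le s_0$. By (3), finitely many translates of $N_{s/2}$ cover $N_s$. Iterating, we find that $N_{s_0}$ is totally bounded. ∎

## 4. Evanescent nets

### 4.1. Their effect on words

**Definition 4.1.** A bounded net $(v_i)$ in a Banach–Lie algebra $\mathfrak g$ is *evanescent* if
$$f(v_i)\to0\quad\text{and}\quad\|f\circ\operatorname{ad}v_i\|\to0\qquad\text{for every } f\in\mathfrak g^*.$$

**Lemma 4.2.** *The evanescent nets on a fixed directed set form a closed subalgebra $\mathcal J$ of the Banach–Lie algebra of all bounded nets. It is invariant under all bounded automorphisms and bounded derivations of $\mathfrak g$.*

*Proof.* Clearly $\mathcal J$ is a closed subspace. For an automorphism $\alpha$ and a derivation $D$ we have
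$$\operatorname{ad}[u,v]=[\operatorname{ad}u,\operatorname{ad}v],\qquad \operatorname{ad}(\alpha v)=\alpha(\operatorname{ad}v)\alpha^{-1},\qquad \operatorname{ad}(Dv)=[D,\operatorname{ad}v].$$
The assertions follow from these identities and $f([u,v])=(f\circ\operatorname{ad}u)(v)$. ∎

We return to the setting of Section 3. The next lemma estimates how much $\nu(w(E(X)))$ can decrease when $X$ is moved slightly.

**Lemma 4.3.** *For every word $w$ over $G$ there are $\delta\in(0,r/2]$ and $C>0$ with the following property. For each $X\in\mathfrak l$ with $\|X\|\le r/2$ there are a functional $\lambda_{w,X}\in\mathfrak l^*$ and a real function $\psi_{w,X}$ on $\{v\in\mathfrak l:\|v\|\le\delta\}$ such that:*

(a) $\nu(w(E(X+v)))\ge\min\{r,\ \nu(w(E(X)))+\psi_{w,X}(v)\}$;

(b) *$\|\lambda_{w,X}\|\le C$ and $|\psi_{w,X}(v)-\lambda_{w,X}(v)|\le C\|v\|^2$;*

(c) *$\psi_{w,X}(v_i)\to0$ for every evanescent net in $\mathfrak l$ with $\|v_i\|\le\delta$.*

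*Proof.* Let $m$ be the number of occurrences of $t^{\pm1}$ in $w$. We may assume $m\ge1$. For $\|v\|\le r/2$ put
$$u=(-X)*(X+v)\in\mathfrak l .$$
Then $\|u\|\le2\|v\|$ and $E(X+v)=E(X)E(u)$. Substitute this into $w$ and move the factors $E(u)^{\pm1}$ to the right. With $\gamma=w(E(X))$ we obtain
$$w(E(X+v))=\gamma\,E(\alpha_1u)\cdots E(\alpha_mu). \tag{6}$$
Here $\alpha_j=\pm\operatorname{Ad}\gamma_j$, where $\gamma_j\in\widehat G$ does not depend on $v$, and its coset modulo $\widehat N$ depends only on $w$. By Lemma 3.2(b), $\|\alpha_j\|\le M$ for some $M\ge1$ depending only on $w$. Take $\delta=r/(4mM)$. By (4), for $\|v\|\le\delta$ the value of $\ell$ at each partial product in (6) differs from $\ell(\gamma)$ by at most $r$.

If $\ell(\gamma)\ge2r$, then $\nu(w(E(X+v)))=r$, and we take $\psi_{w,X}=0$ and $\lambda_{w,X}=0$.

Otherwise let $h=\log\gamma$. The logarithm of (6) is
$$F(v)=(\cdots(h*\alpha_1u)*\cdots)*\alpha_mu .$$
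Choose a functional $\varphi$ on $\mathfrak b^{\mathcal U}$ with $\|\varphi\|\le1$ and $\varphi(h)=\|h\|$, and put
$$\psi_{w,X}(v)=\varphi(F(v)-h).$$
Then $\|F(v)\|\ge\|h\|+\psi_{w,X}(v)$, which gives (a).

By the chain rule, the first two derivatives of $F$ are bounded by a constant independent of $X$. Since $F(0)=h$, Taylor's formula gives (b) with $\lambda_{w,X}=\varphi\circ F'(0)$.

For (c), regard the algebra $\mathcal J$ of evanescent nets in $\mathfrak l$ as a closed subalgebra of the bounded nets in $\mathfrak b^{\mathcal U}$. By Lemmas 3.2(c) and 4.2, the constant nets $X$ and $h$ normalize $\mathcal J$. So the bracket of any two elements of $\mathbb RX+\mathcal J$ lies in $\mathcal J$, and the same holds for $\mathbb Rh+\mathcal J$. If $v\in\mathcal J$, it follows in turn that $u\in\mathcal J$, that $\alpha_ju\in\mathcal J$, and that $F(v)\in h+\mathcal J$. Evanescent nets are weakly null, so (c) holds. ∎

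### 4.2. Existence in Lie algebras of type 2

**Theorem 4.4.** *Let $\mathfrak g$ be an infinite-dimensional Banach–Lie algebra of type 2 with $\sup_{a\in\mathfrak g}\|e^{\operatorname{ad}a}\|<\infty$. Then $\mathfrak g$ contains an evanescent net of unit vectors.*

*Proof.* Suppose not. Then there are $f_1,\dots,f_k\in\mathfrak g^*$ such that
$$\|x\|^2\le\sum_{j=1}^k\big(f_j(x)^2+\|f_j\circ\operatorname{ad}x\|^2\big)\qquad(x\in\mathfrak g). \tag{7}$$
So $\mathfrak g$ is isomorphic to a subspace of $\mathbb R^k\oplus(\mathfrak g^*)^k$. By (B2) it has cotype 2, and by (B3) we may renorm it as a Hilbert space. After rescaling the $f_j$, (7) still holds, and for some $L\ge1$
$$\|[x,y]\|\le L\|x\|\|y\|,\qquad\|e^{\operatorname{ad}x}\|\le L,\qquad\|f_j\|\le L. \tag{8}$$
Let $\mathcal C$ be the class of Lie algebras on infinite-dimensional Hilbert spaces that have $k$ functionals satisfying (7) and (8) with this $L$. It is non-empty and closed under ultrapowers. We derive a contradiction in three steps.

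*Step 1. The abelian subalgebras of members of $\mathcal C$ have bounded dimension.*

Let $\mathfrak a$ be an abelian subalgebra of $\mathfrak g\in\mathcal C$ with orthonormal basis $e_1,\dots,e_n$. Average the inner product of $\mathfrak g$ over the group $e^{\operatorname{ad}\mathfrak a}$, using an invariant mean on $\mathfrak a$. This gives a Hilbert norm $\|\cdot\|_0$ with $L^{-1}\|\cdot\|\le\|\cdot\|_0\le L\|\cdot\|$. For this norm the commuting operators $\operatorname{ad}a$, $a\in\mathfrak a$, are skew-adjoint and have norm at most $L^3\|a\|$.

By the spectral theorem, on $\mathfrak g_{\mathbb C}$ we have
$$\operatorname{ad}a=\int i\beta(a)\,dP(\beta)\qquad(a\in\mathfrak a),$$
where $P$ is a spectral measure on $\mathfrak a^*$ supported in the ball $\|\beta\|\le L^3$. Hence
$$\sum_s(\operatorname{ad}e_s)(\operatorname{ad}e_s)^*=\int\|\beta\|^2\,dP(\beta)\le L^6.$$
This means that $\sum_s\|f\circ\operatorname{ad}e_s\|_0^2\le L^6\|f\|_0^2$ for all $f\in\mathfrak g^*$. In the original norm we get $\sum_s\|f\circ\operatorname{ad}e_s\|^2\le L^{10}\|f\|^2$. Summing (7) over $x=e_1,\dots,e_n$ gives $n\le k(L^2+L^{12})$.

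*Step 2. There is an infinite-dimensional root space.*

Choose $\mathfrak g\in\mathcal C$ and an abelian subalgebra $\mathfrak a\subseteq\mathfrak g$ of the largest dimension that occurs in $\mathcal C$. Let $\mathfrak h=\mathfrak g^{\mathcal U}\in\mathcal C$. For $\beta\in\mathfrak a^*$ put
$$\mathfrak h_\beta=\{z\in\mathfrak h_{\mathbb C}:[a,z]=i\beta(a)z\text{ for all }a\in\mathfrak a\}.$$
Then $[\mathfrak h_\beta,\mathfrak h_{\beta'}]\subseteq\mathfrak h_{\beta+\beta'}$. By maximality, $\mathfrak h_0=\mathfrak a_{\mathbb C}$.

The support of $P$ is compact and $\dim\mathfrak g=\infty$. So there is $\beta$ such that every open ball centered at $\beta$ has a spectral projection of infinite rank. For each $n$, choose a $\|\cdot\|_0$-orthonormal sequence $(z_{n,j})_j$ in the spectral subspace of the ball of radius $1/n$. The vectors $z_j=(z_{n,j})_n$ are linearly independent elements of $\mathfrak h_\beta$. Thus $\dim\mathfrak h_\beta=\infty$, and in particular $\beta\neq0$.

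*Step 3. Such a root space is impossible.*

This is the classical $\mathfrak{sl}_2$ argument (compare [Sc]). Take $0\ne z\in\mathfrak h_\beta$, so that $\bar z\in\mathfrak h_{-\beta}$. The element $h=[z,\bar z]$ lies in $\mathfrak a_{\mathbb C}$. Hence there is $\mu\in\mathbb C$ such that $\operatorname{ad}h$ acts on $\mathfrak h_{n\beta}$ as the scalar $n\mu$, for all $n\in\mathbb Z$. Fix $a\in\mathfrak a$ with $\beta(a)=1$.

If $\mu=0$, then the real element $x=z+\bar z$ satisfies
$$e^{t\operatorname{ad}x}a=a-it(z-\bar z)+it^2h.$$
This is unbounded in $t$, contrary to (8). So $\mu\neq0$.

The operator $\operatorname{ad}\bar z$ maps the infinite-dimensional space $\mathfrak h_\beta$ into $\mathfrak a_{\mathbb C}$. Choose $0\neq u_0\in\mathfrak h_\beta$ with $[\bar z,u_0]=0$, and put $u_n=(\operatorname{ad}z)^nu_0\in\mathfrak h_{(n+1)\beta}$. By the Jacobi identity and induction,
$$[\bar z,u_n]=-\tfrac12n(n+1)\,\mu\,u_{n-1}\qquad(n\ge1).$$
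So no $u_n$ is zero. Then the bounded operator $\operatorname{ad}a$ has the eigenvalues $i(n+1)$ for all $n$, a contradiction. ∎

## 5. Minimal balanced groups

### 5.1. Proof of the Main Theorem

We keep the notation of Section 3.

**Proposition 5.1.** *Suppose $\dim\mathfrak l=\infty$. For every finite set $W$ of words over $G$ and every $\eta>0$ there is $X\in\mathfrak l$ with $r/2\le\|X\|\le r$ and*
$$\nu(w(E(X)))\ge\nu(w(1))-\eta\qquad(w\in W).$$

*Proof.* Take $\delta$ and $C$ as in Lemma 4.3, valid for all $w\in W$. Given $v_1,\dots,v_n\in\mathfrak l$ of norm at most $\delta$ and signs $\varepsilon_1,\dots,\varepsilon_n$, put $X_0=0$ and $X_j=\varepsilon_1v_1+\dots+\varepsilon_jv_j$. Let $T$ be the first $j$ with $\|X_j\|\ge r/2$, and let $T=\infty$ if there is none.

Since $r\ge\nu(w(1))$, Lemma 4.3(a) and induction give, for $j\le\min\{n,T\}$,
$$\nu(w(E(X_j)))\ \ge\ \nu(w(1))+\min_{0\le i\le j}\ \sum_{i<k\le j}\psi_{w,X_{k-1}}(\varepsilon_kv_k).$$
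It therefore suffices to find vectors and signs for which $T\le n$ and
$$\sum_{i<k\le T}\psi_{w,X_{k-1}}(\varepsilon_kv_k)\ge-\eta\qquad(w\in W,\ 0\le i\le T). \tag{9}$$
Then $X=X_T$ is as required.

*Case 1: $\mathfrak l$ does not have type 2.* For each $\kappa\in(0,\delta]$ there are $v_1,\dots,v_n\in\mathfrak l$ with
$$\mathbb E\Big\|\sum_k\varepsilon_kv_k\Big\|^2=r^2,\qquad\sum_k\|v_k\|^2\le\kappa^2 .$$
Choose the signs at random. By (B1) and the Paley–Zygmund inequality,
$$\mathbb P(T\le n)\ge\mathbb P(\|X_n\|\ge r/2)\ge\frac9{16K_0}.$$

For $w\in W$, the sums
$$S^w_j=\sum_{k\le\min\{j,T\}}\varepsilon_k\,\lambda_{w,X_{k-1}}(v_k)\qquad(0\le j\le n)$$
form a real martingale with $\mathbb E(S_n^w)^2\le C^2\kappa^2$. By Doob's maximal inequality,
$$\mathbb P\Big(\max_{w,j}|S_j^w|>\eta/4\Big)\le\frac{16\,|W|\,C^2\kappa^2}{\eta^2}.$$
Take $\kappa$ so small that this bound is less than $9/(16K_0)$ and $C\kappa^2\le\eta/2$. Then for some choice of signs we have $T\le n$ and $|S^w_j|\le\eta/4$ for all $w$ and $j$. By Lemma 4.3(b), the sum in (9) is at least $S_T^w-S_i^w-C\kappa^2\ge-\eta$.

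*Case 2: $\mathfrak l$ has type 2.* By (B2), $\mathfrak l$ has finite cotype. So there is $n$ such that any $n$ vectors of norm $\delta$ in $\mathfrak l$ have a signed sum of norm at least $r/2$.

By Lemma 3.2(d) and Theorem 4.4, $\mathfrak l$ contains an evanescent net of vectors of norm $\delta$. We choose $v_1,\dots,v_n$ from this net one after another. Once $v_1,\dots,v_{k-1}$ are chosen, there are finitely many signed sums $Y=\pm v_1\pm\dots\pm v_{k-1}$. By Lemma 4.3(c) we can choose $v_k$ so that
$$\psi_{w,Y}(\pm v_k)\ge-\eta/n$$
for both signs, all $w\in W$ and all such $Y$ with $\|Y\|\le r/2$.

Finally, choose signs with $\|X_n\|\ge r/2$. Then $T\le n$ and (9) holds. ∎

*Proof of the Main Theorem.* A Hausdorff group with a dense minimal subgroup is minimal [DPS, Theorem 2.5.1]. Also, $\overline N$ is balanced in $\overline G$, as one sees by taking closures of $N$-invariant neighborhoods. So we may assume that $G$ and $N$ are closed in the ambient Banach–Lie group.

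Suppose that $N$ is not locally precompact. By Lemma 3.3, $\dim\mathfrak l=\infty$. Given $W$ and $\eta$, apply Proposition 5.1 with $\eta/2$, and represent $E(X)$ by a sequence $(x_n)$ in $N$. Then $w(E(X))$ is represented by $(w(x_n))$, and $\nu(E(X))\ge r/2$. So for $\mathcal U$-almost all $n$, the element $x_n$ satisfies (1) with $c=r/3$. By Proposition 2.1, this contradicts the minimality of $G$.

Hence $N$ is locally compact. It has no small subgroups, so it is a finite-dimensional Lie group. Its identity component $N_0$ is connected and balanced. By the Freudenthal–Weil theorem (see [GM]), $N_0\cong\mathbb R^d\times K$ with $K$ compact. It remains to prove that $d=0$.

Suppose $d>0$, and let $z$ be a non-trivial element of the factor $\mathbb R^d$. It lies in the center $Z$ of $N_0$, which is a closed abelian normal subgroup of $G$. For every word $w$ there is an endomorphism $\phi_w$ of $Z$ with $w(x)=w(1)\phi_w(x)$ for all $x\in Z$.

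Let $|\cdot|$ be the norm of Section 2. Choose $\rho>0$ such that $\{y\in N:|y|\le2\rho\}$ is compact, and put $\nu'=\min\{|\cdot|,\rho\}$. For each $g\in G$, the set $\{y\in Z:\nu'(gy)<\rho\}$ is relatively compact. In particular, $\nu'(z^j)=\rho$ for large $j$.

Let $W$ be a finite set of words. By Weil's lemma, each cyclic group $\langle\phi_w(z)\rangle$ is either infinite and discrete, or relatively compact. For words of the first kind, $\nu'(w(z^j))=\rho$ for all large $j$. For words of the second kind, there are arbitrarily large $j$ for which all the elements $\phi_w(z)^j$ are simultaneously as close to $1$ as we wish. So a suitable $x=z^j$ satisfies (1) for $\nu'$ with $c=\rho$. Proposition 2.1 again contradicts minimality. ∎

**Corollary 5.2.** *Let $G$ be a connected, separable, balanced subgroup of a Banach–Lie group. The following are equivalent:*

(a) *$G$ is minimal;*

(b) *$\overline G$ is a compact Lie group, and every non-trivial closed normal subgroup of $\overline G$ meets $G$ non-trivially.*

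*In particular, a connected separable Banach–Lie group with a compatible bi-invariant metric is minimal if and only if it is compact.*

*Proof.* If $G$ is minimal, then $\overline G$ is a compact Lie group by the Main Theorem. For dense subgroups of compact groups, minimality is equivalent to the second condition in (b) [DPS, Theorem 2.5.1]. ∎

**Corollary 5.3.**

(a) *Let $G$ be a uniformly bounded group of operators on a Banach space. If $G$ is separable and minimal in the norm topology, then its norm closure is a finite-dimensional Lie group with compact identity component.*

(b) *In a separable minimal Banach–Lie group, every connected normal subgroup with bounded image under the adjoint representation is relatively compact.*

*Proof.* In (a), $G$ is balanced because $\|ghg^{-1}-1\|\le\|g\|\|g^{-1}\|\|h-1\|$. In (b), let $N$ be the subgroup. The sets $\exp\{a:\sup_{y\in N}\|(\operatorname{Ad}y)a\|<s\}$ form a base of $N$-invariant neighborhoods of $1$. In both cases the Main Theorem applies. ∎

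### 5.2. A metabelian example

Let $\mu$ be Lebesgue measure on $[0,1]$, and let $S_3$ be the symmetric group on three letters. Let $L^0(S_3)$ be the group of classes of measurable maps $[0,1]\to S_3$, with the bi-invariant metric $\mu\{g\ne h\}$. It is a path-connected Polish metabelian group. It is not locally compact, since its closed subgroup $A=L^0(A_3)$ is non-trivial, connected and abelian of exponent $3$.

**Theorem 5.4.** *The group $L^0(S_3)$ is minimal.*

*Proof.* Suppose $\sigma$ is a strictly coarser Hausdorff group topology. Then there is a net $x_i\to1$ in $\sigma$ whose supports have measure bounded away from $0$. Let $b$ be a constant function whose value is a 3-cycle. The nets $x_i^2$ and $[x_i,b]$ lie in $A$ and converge to $1$ in $\sigma$, and their supports together cover the support of $x_i$.

Identify $A$ with the additive group of the ring of measurable $\mathbb F_3$-valued functions. Passing to a subnet and changing signs, we obtain a net $a_i\to0$ in $(A,\sigma)$ with $\mu\{a_i=1\}$ bounded away from $0$. After passing to a further subnet, the indicator functions of the sets $\{a_i=1\}$ converge weak\* in $L^\infty$ to some non-zero $f\ge0$. Choose $\theta>0$ such that $D=\{f\ge2\theta\}$ has positive measure.

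For a measurable set $Q$, consider the function equal to a fixed transposition on $Q$ and to the identity elsewhere. Conjugation by it sends $a\in A$ to $a+1_Qa$. So $a\mapsto1_Qa$ is $\sigma$-continuous. It follows that ring multiplication by any fixed $g\in A$ is $\sigma$-continuous.

Let $U_0$ be a neighborhood of $0$ in $(A,\sigma)$, and choose neighborhoods with $U_{j+1}+U_{j+1}\subseteq U_j$. Put $g_0=1_D$. Given $g_j$ with support $D_j\subseteq D$, choose $i$ such that
$$g_ja_i\in U_{j+2},\qquad\mu(D_j\cap\{a_i=1\})\ge\theta\mu(D_j),$$
and put $g_{j+1}=g_j-g_ja_i$. Then $D_{j+1}\subseteq D_j$ and $\mu(D_{j+1})\le(1-\theta)\mu(D_j)$.

So $g_n\to0$ in the metric, and hence in $\sigma$. For large $n$,
$$1_D=g_n+\sum_{j<n}(g_j-g_{j+1})\in U_1+U_2+\dots+U_{n+1}\subseteq U_0 .$$
As $U_0$ was arbitrary and $1_D\ne0$, the topology $\sigma$ is not Hausdorff, a contradiction. ∎

## 6. Open questions

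Separability enters the proof of the Main Theorem only through Proposition 2.1.

**Question 6.1.** Is every connected, balanced, minimal Banach–Lie group compact?

Subgroups of Banach–Lie groups are uniformly free from small subgroups (UFSS, see [ACDD, §3]), whereas $L^0(S_3)$ has small subgroups. Lemma 4.3 relies on the convexity of balls in the Lie algebra, which has no counterpart in a general UFSS group.

**Question 6.2.** Is every separable, balanced, minimal UFSS group locally precompact?

The abelian quotient $L^0(S_3)/A$ is not precompact, so it is not minimal. This leaves the following open.

**Question 6.3.** Let $G$ be a balanced solvable Polish group all of whose Hausdorff quotients are minimal. Must $G$ be compact?

## References

[ACDD] L. Außenhofer, M. J. Chasco, D. Dikranjan, X. Domínguez, Locally minimal topological groups 1, *J. Math. Anal. Appl.* 370 (2010).

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 1–3*, Springer, 1989.

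[DJT] J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

[DM] D. Dikranjan, M. Megrelishvili, Minimality conditions in topological groups, in: *Recent Progress in General Topology III*, Atlantis Press, 2014.

[DPS] D. Dikranjan, I. Prodanov, L. Stoyanov, *Topological Groups: Characters, Dualities and Minimal Group Topologies*, Marcel Dekker, 1990.

[DS] S. Dierolf, U. Schwanengel, Examples of locally compact non-compact minimal topological groups, *Pacific J. Math.* 82 (1979).

[DU] D. Dikranjan, V. Uspenskij, Categorically compact topological groups, *J. Pure Appl. Algebra* 126 (1998).

[FPWZ] M. Fabian, D. Preiss, J. Whitfield, V. Zizler, Separating polynomials on Banach spaces, *Quart. J. Math. Oxford* 40 (1989).

[GM] S. Grosser, M. Moskowitz, Compactness conditions in topological groups, *J. Reine Angew. Math.* 246 (1971).

[Ma] A. A. Markov, On unconditionally closed sets, *Mat. Sbornik* 18 (1946).

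[Me] M. Megrelishvili, Group representations and construction of minimal topological groups, *Topology Appl.* 62 (1995).

[MP] S. A. Morris, V. Pestov, On Lie groups in varieties of topological groups, *Colloq. Math.* 78 (1998).

[Ol] A. Yu. Olshanskii, A remark on a countable non-topologizable group, *Vestnik Moskov. Univ. Ser. I Mat. Mekh.* (1980), no. 3.

[Pe] V. Pestov, Nonstandard hulls of Banach–Lie groups and algebras, *Nova J. Algebra Geom.* 1 (1992).

[PS] I. Prodanov, L. Stoyanov, Every minimal abelian group is precompact, *C. R. Acad. Bulgare Sci.* 37 (1984).

[PZ] I. Protasov, E. Zelenyuk, *Topologies on Groups Determined by Sequences*, VNTL, Lviv, 1999.

[RS] D. Remus, L. Stoyanov, Complete minimal and totally minimal groups, *Topology Appl.* 42 (1991).

[Sc] J. R. Schue, Cartan decompositions for $L^*$ algebras, *Trans. Amer. Math. Soc.* 98 (1961).

[St] R. M. Stephenson, Jr., Minimal topological groups, *Math. Ann.* 192 (1971).
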